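\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{restated}{Theorem~\ref{thm:main} (Restated)}

\DeclareMathOperator{\proj}{proj}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tuple}[1]{\mathbf{#1}}

\title{From Subdirect Relations to Quasigroups\\ via Elimination of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barto, Brady, Bulatov, Kozik, and Zhuk showed that the two proofs of the CSP Dichotomy Theorem have a common root in a theorem on primitive positive definability: a proper irredundant subdirect relation either defines a binary relation of the same kind, or is interdefinable with a set of graphs of quasigroup operations.

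We give a one-page proof of this theorem, modeled on Gaussian elimination. It repeats a single reversible step, which either deletes a variable or shortens a shortest dependency among the variables. The proof relies on no outside result and works for infinite domains as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Constraint Satisfaction Problem (CSP) over a fixed finite relational structure asks whether a given conjunction of atomic formulas is satisfiable in that structure. Feder and Vardi~\cite{FV} conjectured that every such problem is in P or is NP-complete, and their conjecture was confirmed by Bulatov~\cite{Bulatov} and by Zhuk~\cite{Zhuk}. Adding relations with primitive positive (pp-) definitions does not change the complexity of a CSP~\cite{Jeavons}, so much of the underlying theory is about which relations can be pp-defined from which. Introductions to this theory can be found in~\cite{Bodirsky,Brady}.

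Each of the two dichotomy proofs begins with a structural fact about finite idempotent algebras: the connectivity theorem for Bulatov, and the four types theorem for Zhuk. Barto, Brady, Bulatov, Kozik, and Zhuk~\cite{BBBKZ} obtained both facts with the help of one purely relational result, their Theorem~4.7. It says that a nontrivial subdirect relation which pp-defines no nontrivial subdirect binary relation can be rebuilt from graphs of quasigroup operations. The contribution of the present paper is a simpler proof of that result, stated below as Theorem~\ref{thm:main}.

\subsection{Earlier proofs}

The proof in~\cite[Subsection~8.2]{BBBKZ} has three parts. The first is a lemma, proved by a minimal counterexample and then invoked five times: in a subdirect relation of any arity, a tuple is determined by its entries on a maximal set of coordinates with full projection. The second part minimizes arity to find one suitable ternary relation. The third is a further induction, which reduces to graphs of functions, then to graphs whose proper projections are all full, and finally shows that two auxiliary relations coincide.

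As remarked in~\cite{BBBKZ}, the theorem can also be deduced from Szendrei's earlier results on idempotent algebras~\cite{Szendrei}. A closely related statement for Taylor algebras is proved in Brady's notes~\cite[Section~3.12]{Brady}, using the absorption theorem and the device of fixing coordinates.

\subsection{Elimination}

We keep two ideas from~\cite{BBBKZ}. One is the ternary case of their lemma, which is our Lemma~\ref{lem:ternary} and takes four lines. The other is to obtain a quasigroup operation $\circ$ by fixing all but three coordinates of a relation, and to introduce a variable $u=x_1\circ x_2$. Extracting factors by fixing arguments is also a standard technique for $n$-ary quasigroups, see e.g.~\cite{Krotov}.

The difference lies in what is done with $u$. In~\cite{BBBKZ} it replaces \emph{both} $x_1$ and $x_2$. This lowers the arity, but it can lose information, and the preparatory reductions and the general lemma are there to show that it does not. We let $u$ replace \emph{only} $x_1$. Since $(x_1,x_2)\mapsto(x_1\circ x_2,x_2)$ is a permutation, nothing is lost, whatever the relation. The arity stays the same, and progress is measured instead by the size of a smallest projection that is not full. With this change the three parts above are replaced by a single step, Lemma~\ref{lem:step}.

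\subsection{Organization of the paper}

Part~I gives the definitions, states the theorem, and illustrates the method. Part~II contains the complete proof.

\part{Main result}

\section{Basics}\label{sec:basics}

Let $A$ be a set and $S\subseteq A^n$ a relation, $n\ge1$. We write $\proj_{i_1,\dots,i_k}(S)$ for the projection of $S$ onto the listed coordinates. The relation $S$ is
\begin{itemize}
\item \emph{full} if $S=A^n$, and \emph{proper} otherwise;
\item \emph{subdirect} if all of its unary projections are full;
\item \emph{irredundant} if $\proj_{i,j}(S)$ is not the graph of a bijection $A\to A$ for any $i\neq j$.
\end{itemize}

As in~\cite{BBBKZ}, pp-definitions may use parameters. Thus a set of relations \emph{pp-defines} $S$ if $S$ is definable from these relations, equality, and the singletons $\{a\}$, $a\in A$, by means of conjunction and existential quantification. Two sets of relations are \emph{inter-pp-definable} if each pp-defines all members of the other.

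\section{Subdirect irredundant relations}\label{sec:main}

The building blocks in the theorem are the following ternary relations.

\begin{definition}
A relation $T\subseteq A^3$ is \emph{strongly functional} if any values prescribed on any two coordinates extend to exactly one tuple of $T$.
\end{definition}

\noindent
Equivalently, $T$ is the graph $\{(x,y,x\circ y): x,y\in A\}$ of a quasigroup operation $\circ$. Such a relation is in particular subdirect.

\begin{theorem}[{\cite[Theorem~4.7]{BBBKZ}}; proof in Section~\ref{sec:proofs}]\label{thm:main}
For every subdirect, proper, and irredundant $R\subseteq A^n$, at least one of the following holds.
\begin{enumerate}
\item[(a)] Some subdirect, proper, and irredundant binary relation on $A$ is pp-definable from $R$.
\item[(b)] $R$ is inter-pp-definable with a set $\{R_1,\dots,R_m\}$ of strongly functional relations, where $1\le m\le\binom{n-1}{2}$.
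\end{enumerate}
\end{theorem}

\noindent
In~\cite{BBBKZ} the set $A$ is finite and the number of relations is not bounded.\footnote{The statement there denotes the last relation once by $R_n$ and once by $R_m$. Its proof takes all strongly functional relations pp-definable from $R$, so $m$ is meant to be arbitrary.} Arbitrary domains and the bound on $m$ are by-products of our argument.

The proof is driven by the following parameter, whose name is borrowed from matroid theory.

\begin{definition}
The \emph{girth} of a proper relation $S$ is the least $k\ge1$ such that the projection of $S$ onto some $k$ coordinates is proper. A full relation has girth $\infty$.
\end{definition}

\noindent
So values prescribed on fewer coordinates than the girth always extend to a tuple of $S$. For the solution set of a consistent linear system, the girth is the least number of variables in a nontrivial equation implied by the system.

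\begin{example}
Let $S$ be the relation $x_1+x_2=x_3+x_4$ on $\mathbb{Z}/p$, which has girth $4$. Fixing $x_4=0$ gives the graph of the operation $x_1\circ x_2=x_1+x_2$. After replacing $x_1$ by $u=x_1\circ x_2$ we have the relation $u=x_3+x_4$ in the variables $u,x_2,x_3,x_4$, which has girth $3$. Now $x_3$ is a quasigroup product of two other variables and can be deleted. What remains is a full relation.
\end{example}

\noindent
We shall see that the same procedure works whenever (a) fails.

\part{Technical details}

\section{Preliminaries}\label{sec:prelim}

Fix $R$ as in Theorem~\ref{thm:main}. Note that $|A|\ge2$, because on a smaller set every subdirect relation is full. Let $\RR$ be the set of relations pp-definable from $R$. It is closed under pp-definitions, in particular under permuting coordinates, projecting, and fixing coordinates to elements of $A$. \textbf{From now on we assume that (a) fails}, that is,
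\begin{equation}
\text{every subdirect binary relation in $\RR$ is full or is the graph of a bijection.}\tag{$*$}
\end{equation}

\section{Proofs for Section~\ref{sec:main}: Subdirect irredundant relations}\label{sec:proofs}

The first lemma supplies the quasigroups.

\begin{lemma}\label{lem:ternary}
Every ternary relation $T\in\RR$ of girth $3$ is strongly functional.
\end{lemma}

\begin{proof}
The binary projections of $T$ are full, so fixing any one coordinate gives a subdirect binary relation, to which $(*)$ applies. Suppose that two tuples of $T$ differ in just one coordinate, say $(a,b,c)$ and $(a,b,c')$. Then $T(a,y,z)$ is not the graph of a bijection, so it is full. Hence, for every $b'\in A$, the relation $T(x,b',z)$ contains both $(a,c)$ and $(a,c')$, so it is full too. Thus $T=A^3$, a contradiction.
\end{proof}

The second lemma is the elimination step.

\begin{lemma}\label{lem:step}
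Let $S\in\RR$ be a proper relation of arity $\ell$ and girth $k\ge3$. Then there exist a strongly functional $T\in\RR$ and a relation $S'\in\RR$ of girth at least $3$ such that $\{T,S'\}$ pp-defines $S$, and $S'$ has either arity $\ell-1$, or arity $\ell$ and girth less than $k$.
\end{lemma}

\begin{proof}
Permute the coordinates so that $P=\proj_{1,\dots,k}(S)$ is proper, choose $(c_1,\dots,c_k)\in A^k\setminus P$, and put
\[
T(x,y,z)\equiv P(x,y,z,c_4,\dots,c_k).
\]
Then $T\in\RR$ and $(c_1,c_2,c_3)\notin T$. The binary projections of $T$ are full, since any $k-1$ coordinates of $S$ can be prescribed. By Lemma~\ref{lem:ternary}, $T$ is the graph of a quasigroup operation $\circ$. The definition of $T$ gives
\begin{equation}\label{eq:key}
a_3=a_1\circ a_2\quad\text{for every $\tuple a\in S$ with $(a_4,\dots,a_k)=(c_4,\dots,c_k)$.}
\end{equation}

\medskip\noindent
\textsc{Case 1.} $k=3$.

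\smallskip
Here \eqref{eq:key} applies to all $\tuple a\in S$. Let $S'$ be the projection of $S$ onto all coordinates but the third. It has arity $\ell-1$ and girth at least $3$, and
\[
S(x_1,\dots,x_\ell)\equiv T(x_1,x_2,x_3)\wedge S'(x_1,x_2,x_4,\dots,x_\ell).
\]

\medskip\noindent
\textsc{Case 2.} $k\ge4$.

\smallskip
Let $S'=\{(a_1\circ a_2,\,a_2,\,a_3,\dots,a_\ell):\tuple a\in S\}$. Because $(x,y)\mapsto(x\circ y,y)$ is a permutation of $A^2$,
\begin{align*}
S'(u,x_2,\dots,x_\ell)&\equiv\exists x_1:\ T(x_1,x_2,u)\wedge S(x_1,x_2,\dots,x_\ell),\\
S(x_1,x_2,\dots,x_\ell)&\equiv\exists u:\ T(x_1,x_2,u)\wedge S'(u,x_2,\dots,x_\ell).
\end{align*}
So $S'\in\RR$ and $\{T,S'\}$ pp-defines $S$.

Any two entries of $(a_1\circ a_2,a_2,\dots,a_\ell)$ can be given arbitrary values by prescribing at most three entries of $\tuple a$: if the first entry is one of the two, fix $a_2$ and then solve for $a_1$. As $k\ge4$, some $\tuple a\in S$ has the prescribed entries. Hence $S'$ has girth at least $3$.

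By \eqref{eq:key}, a tuple of $S'$ with $c_4,\dots,c_k$ in positions $4,\dots,k$ has equal first and third entries. Since $|A|\ge2$, the projection $\proj_{1,3,4,\dots,k}(S')$ is proper, so $S'$ has girth less than $k$.
\end{proof}

It remains to iterate.

\begin{restated}
For every subdirect, proper, and irredundant $R\subseteq A^n$, at least one of the following holds.
\begin{enumerate}
\item[(a)] Some subdirect, proper, and irredundant binary relation on $A$ is pp-definable from $R$.
\item[(b)] $R$ is inter-pp-definable with a set $\{R_1,\dots,R_m\}$ of strongly functional relations, where $1\le m\le\binom{n-1}{2}$.
\end{enumerate}
\end{restated}

\begin{proof}
Assume that (a) fails. Since $R$ is subdirect and irredundant, $(*)$ shows that its girth is at least $3$. Put $S_0=R$ and, as long as $S_{i-1}$ is proper, apply Lemma~\ref{lem:step} to it to get $R_i=T$ and $S_i=S'$. The pairs $(\ell,k)$ formed by the arity and the girth of the proper $S_i$ decrease lexicographically and satisfy $3\le k\le\ell\le n$. Therefore $S_m$ is full for some $1\le m\le\binom{n-1}{2}$.

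Every $R_i$ is in $\RR$. Conversely, the full relation $S_m$ is pp-definable from equality, and $\{R_i,S_i\}$ pp-defines $S_{i-1}$ for each $i$. So $\{R_1,\dots,R_m\}$ pp-defines $S_0=R$.
\end{proof}

\section{Conclusion}

We have proved Theorem~4.7 of~\cite{BBBKZ} by carrying out elimination of variables with quasigroups in place of linear equations. The hypothesis $(*)$ is needed only to see that the initial relation has girth at least $3$ and that the ternary relations met on the way are strongly functional. The argument is also explicit: composing the steps gives a definition of $R$ from $R_1,\dots,R_m$ with $m$ atoms and no parameters.

The later stages of the dichotomy proofs deal with relations that behave linearly only modulo congruences. It would be interesting to know whether a reversible substitution of the same kind can shorten those arguments as well.

\end{document}
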